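\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf A short proof of the free module theorem for vector-valued modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a $p$-dimensional representation of the modular group on which $T$ acts unitarily. Marks and Mason proved that the holomorphic vector-valued modular forms attached to $V$ make up a free module $\mathcal{H}(V)$ of rank $p$ over the algebra $\mathcal{M}$ of scalar forms. We give a short proof which assumes only textbook facts about $\mathcal{M}$. One matrix Poincar\'{e} series, formed for $V$ and for its dual, provides embeddings $\mathcal{M}^p \hookrightarrow \mathcal{H}(V) \hookrightarrow \mathcal{M}^p$. The theorem then follows because $E_4$ and $E_6$ have no common zero.
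\end{abstract}

\noindent
MSC 11F99, 13C05

\section{Introduction}

Much of the structure theory of vector-valued modular forms rests on the free module theorem of Marks and Mason (\cite{MM}, Theorem 1). It has been proved several times (\cite{MM}, \cite{G}, \cite{CF}, \cite{LWZ}). Each of these proofs uses differential equations or algebraic geometry, and each quotes a substantial theorem in order to know that there are enough forms. Our aim is to prove the theorem, existence of forms included, without any of this. We first fix the notation needed to state it.

\bigskip
Write $\mathfrak{H}$ for the upper half-plane and $\Gamma$ for $SL(2,\mathbb{Z})$, and put
\[
S = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}, \qquad
T = \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}.
\]
The bottom row of $\gamma \in \Gamma$ is always called $(c,d)$. For a scalar-, vector- or matrix-valued function $F$ on $\mathfrak{H}$ and an integer $k$, set $F|_k\gamma(\tau) = (c\tau+d)^{-k}F(\gamma\tau)$. We abbreviate $e^{2\pi i m\tau}$ to $q^m$.

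\medskip
Consider a $\mathbb{C}\Gamma$-module $V$ of finite dimension $p$. Our hypotheses are those of \cite{MM}: $V$ is \emph{$T$-unitarizable}, and $S^2$ acts as a scalar. That is, in a suitable basis $V$ affords a representation $\rho: \Gamma \rightarrow GL(p,\mathbb{C})$ with
\begin{equation}\label{hyp}
\rho(T) = \mathrm{diag}(e^{2\pi i m_1}, \ldots, e^{2\pi i m_p}), \quad 0 \leq m_j < 1, \qquad \rho(S^2) = \pm I_p.
\end{equation}
The $m_j$ need not be rational, and $\rho$ need not be unitary or completely reducible.

\medskip
A \emph{holomorphic vector-valued modular form} of weight $k$ is a holomorphic map $F = (f_1, \ldots, f_p)^t: \mathfrak{H} \rightarrow \mathbb{C}^p$ such that
\begin{equation}\label{law}
F|_k\gamma = \rho(\gamma)F, \qquad \gamma \in \Gamma,
\end{equation}
and such that each component has an expansion
\begin{equation}\label{qexp}
f_j(\tau) = q^{m_j}\sum_{n \geq 0} a_{jn}q^n.
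\end{equation}
Call the space of these $\mathcal{H}(k,V)$. The sum $\mathcal{H}(V) = \bigoplus_{k \in \mathbb{Z}} \mathcal{H}(k,V)$ is a graded module over the algebra $\mathcal{M} = \bigoplus_k \mathcal{M}_k$ of scalar holomorphic modular forms on $\Gamma$. We do not assume it known that $\mathcal{H}(k,V)$ is finite-dimensional, or that it vanishes for $k \ll 0$. We shall prove

\medskip
\noindent
{\bf Theorem 1} (Marks--Mason) \emph{As a module over $\mathcal{M}$, the space $\mathcal{H}(V)$ is free, with a basis of $p$ homogeneous elements.}

\medskip
If the basis elements have weights $e_1, \ldots, e_p$, the Hilbert-Poincar\'{e} series is therefore
\[
\sum_k \dim \mathcal{H}(k,V)\, t^k = \frac{t^{e_1} + \cdots + t^{e_p}}{(1-t^4)(1-t^6)}.
\]

\bigskip
The proof runs as follows. A Poincar\'{e} series of large weight gives a $p \times p$ matrix $P$ with columns in $\mathcal{H}(V)$. It is invertible at $\tau = 2i$, because there the terms with $c = 0$ dominate. Let $P^*$ be such a matrix for the dual module. Multiplication by $P$ embeds $\mathcal{M}^p$ in $\mathcal{H}(V)$, and multiplication by the transpose of $P^*$ embeds $\mathcal{H}(V)$ in $\mathcal{M}^p$. This determines the rank and at the same time bounds the weights from below. Finally, a relation among minimal generators is ruled out by cancelling first $E_4$ and then $E_6$.

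\bigskip
The original argument \cite{MM} starts from the Knopp--Mason theory of Poincar\'{e} series \cite{KM2}. It obtains finite generation from modular differential equations, dimension estimates and an analysis of $\Delta$-torsion, and then appeals to the theory of Cohen-Macaulay modules. Gannon \cite{G} starts from the solution of the Riemann-Hilbert problem. Candelori and Franc \cite{CF} use GAGA for stacks and the splitting of vector bundles on the weighted projective line $\mathbb{P}(4,6)$. These last two approaches also reach representations that are not $T$-unitarizable, which we do not consider.

\medskip
Closest to the present note is the recent proof of Li, Wang and Zhang (\cite{LWZ}, Theorem 2.5), written for $\rho(T)$ of finite order. They bound the weights from below with the modular Wronskian, and obtain freeness from the fact that $E_4$ and $E_6$ have no common zero. They bound the rank from above by dimension asymptotics, and from below by quoting the convergence theorem and Fourier expansion for Poincar\'{e} series from \cite{KM3}. We share their use of $E_4$ and $E_6$. Our simplification is twofold. The embedding given by $P^*$ replaces both the Wronskian and the dimension count. Evaluation at $2i$ replaces the Fourier expansion, so that the little we need about Poincar\'{e} series can be proved here in full.

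\medskip
The separate ingredients are not new. The series is that of Knopp and Mason (\cite{KM2}, and in matrix form \cite{KM3}), and it was already used to obtain full rank in \cite{BG}. Estimating $\rho(\gamma)$ by the Euclidean algorithm goes back to Eichler \cite{E} and to \cite{KM1}. Letting the weight grow in order to control a Poincar\'{e} series at a point is a classical device in the projective embedding of quotients of bounded domains. The pairing between forms for dual representations is familiar from Serre duality, as in \cite{B}. The passage from a regular sequence to a basis is standard algebra. It is applied to $(\Delta, E_4)$ in \cite{MM}, and an argument of this kind appears earlier, for Jacobi forms, in Section 8 of \cite{EZ}.

\section{Preliminaries}

Let $Q = E_4$ and $R = E_6$ be the Eisenstein series of weights $4$ and $6$ with constant term $1$. We use two facts about them (\cite{S}, Chapter VII, Section 3). First, $\mathcal{M}$ is the polynomial algebra $\mathbb{C}[Q,R]$. Second, $Q$ and $R$ have no common zero in $\mathfrak{H}$, since $\Delta = (Q^3 - R^2)/1728$ has no zero there.

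\medskip
Give $\mathbb{C}^p$ its standard Hermitian norm, and matrices the operator norm. By (\ref{hyp}), the matrices $\rho(\pm T^n)$ are unitary.

\medskip
For a holomorphic $F$ satisfying (\ref{law}), condition (\ref{qexp}) says exactly that $F$ is \emph{bounded at infinity}, i.e., bounded on some half-plane $\mathrm{Im}\,\tau \geq y_0$. Indeed, the case $\gamma = T$ of (\ref{law}) gives $f_j = q^{m_j}g_j(q)$ with $g_j$ holomorphic for $0 < |q| < 1$. If $f_j$ is bounded at infinity then $qg_j(q) \rightarrow 0$ as $q \rightarrow 0$, because $m_j < 1$, and so $g_j$ is holomorphic at $0$. The converse holds because $m_j \geq 0$.

\medskip
Fix an integer $N \geq 0$ with $\|\rho(S^{-1})\| \leq 2^N$.

\begin{lemma}\label{growth}
If $\gamma \in \Gamma$ has $c \neq 0$, then $\|\rho(\gamma)\| \leq |2c|^N$.
\end{lemma}
\begin{pf}
We use induction on $|c|$. The lower left entry of $\gamma' = \gamma T^nS$ is $c' = cn + d$, and we choose $n$ so that $|2c'| \leq |c|$. Then $\|\rho(\gamma')\| \leq |c|^N$. This holds by induction if $c' \neq 0$, and because $\gamma'$ is of the form $\pm T^m$ if $c' = 0$. As $\gamma = \gamma'S^{-1}T^{-n}$, we get $\|\rho(\gamma)\| \leq |c|^N2^N$.
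\end{pf}

\begin{lemma}\label{matrix}
For some integer $k$ there is a $p \times p$ matrix function $P$ on $\mathfrak{H}$ whose columns lie in $\mathcal{H}(k,V)$ and such that $P(2i)$ is invertible.
\end{lemma}
\begin{pf}
Put $\Lambda(\tau) = \mathrm{diag}(q^{m_1}, \ldots, q^{m_p})$, so that $\Lambda(\tau+1) = \rho(T)\Lambda(\tau)$ and $\|\Lambda(\tau)\| \leq 1$ on $\mathfrak{H}$. For $k \geq N+3$ with $\rho(S^2) = (-1)^kI_p$, set
\[
P_k = \sum_{\gamma \in \langle T \rangle \backslash \Gamma} \rho(\gamma)^{-1}\,\Lambda|_k\gamma .
\]
A summand is unchanged when $\gamma$ is replaced by $T\gamma$, and distinct cosets have distinct bottom rows. The two cosets with $c = 0$ each contribute $\Lambda$. For the others, apply Lemma \ref{growth} to $\gamma^{-1}$, whose lower left entry is $-c$, and use $|c|y \leq |c\tau+d|$, where $y = \mathrm{Im}\,\tau$. We obtain the termwise estimate
\begin{equation}\label{major}
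\|P_k(\tau) - 2\Lambda(\tau)\| \ \leq \ (2/y)^N \sum_{c \neq 0,\ d \in \mathbb{Z}} |c\tau+d|^{N-k}.
\end{equation}

On a region $|\mathrm{Re}\,\tau| \leq A$, $y \geq 1/A$ we have $|c| + |d| \leq (1+A+A^2)|c\tau+d|$. Since $k - N \geq 3$, the right side of (\ref{major}) converges uniformly and is bounded on each such region. So $P_k$ converges absolutely and is holomorphic on $\mathfrak{H}$, and for $\delta \in \Gamma$
\[
P_k|_k\delta = \rho(\delta)\sum_{\gamma} \rho(\gamma\delta)^{-1}\,\Lambda|_k(\gamma\delta) = \rho(\delta)P_k.
\]
In particular $\|P_k\|$ has period $1$, and the case $A = 1$ shows that it is bounded for $y \geq 1$. Thus the columns of $P_k$ lie in $\mathcal{H}(k,V)$.

\medskip
At $\tau = 2i$ every term of (\ref{major}) has $|c\tau+d| \geq 2$, so the right side is $O(2^{-k})$. Hence $P_k(2i)$ tends to the invertible matrix $2\Lambda(2i)$ as $k \rightarrow \infty$, and we may take $P = P_k$ with $k$ large.
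\end{pf}

\begin{lemma}\label{cancel}
If $F \in \mathcal{H}(V)$ and $RF \in Q\mathcal{H}(V)$, then $F \in Q\mathcal{H}(V)$.
\end{lemma}
\begin{pf}
We may suppose that $F$ is homogeneous of weight $k$, and that $RF = QG$ with $G \in \mathcal{H}(k+2,V)$. The function $F/Q = G/R$ has no pole in $\mathfrak{H}$, because $Q$ and $R$ have no common zero. It satisfies (\ref{law}) in weight $k-4$, and it is bounded at infinity because $Q$ tends to $1$ there. So $F/Q \in \mathcal{H}(V)$.
\end{pf}

\section{Proof of Theorem 1}

Abbreviate $\mathcal{H}(V)$ to $\mathcal{H}$. Everything we need to know about the size of $\mathcal{H}$ is contained in the next result.

\begin{thm}\label{embed}
There are injective $\mathcal{M}$-linear maps $\mathcal{M}^p \rightarrow \mathcal{H}$ and $\mathcal{H} \rightarrow \mathcal{M}^p$, each of which shifts weights by a constant. In particular, $\mathcal{H}(k,V) = 0$ for $k \ll 0$.
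\end{thm}
\begin{pf}
The first map is $g \mapsto Pg$, with $P$ as in Lemma \ref{matrix}.

\medskip
The dual representation $\rho^*(\gamma) = (\rho(\gamma)^{-1})^t$ also satisfies (\ref{hyp}), each nonzero $m_j$ being replaced by $1 - m_j$. Let $P^*$, of weight $l$ say, be the matrix that Lemma \ref{matrix} provides for $\rho^*$. If $F \in \mathcal{H}(k,V)$, then $(P^*)^tF$ is holomorphic and bounded at infinity, and
\[
\big((P^*)^tF\big)|_{k+l}\gamma = (P^*)^t\rho(\gamma)^{-1}\rho(\gamma)F = (P^*)^tF.
\]
So its entries lie in $\mathcal{M}_{k+l}$, and the second map is $F \mapsto (P^*)^tF$.

\medskip
Both $P$ and $P^*$ are invertible near $2i$. A homogeneous element of either kernel therefore vanishes near $2i$, and hence identically.
\end{pf}

\bigskip
We can now prove Theorem 1. Choose homogeneous elements $F_i$ of $\mathcal{H}$, indexed by a possibly infinite set $I$, whose classes form a $\mathbb{C}$-basis of the graded space $\mathcal{H}/(Q\mathcal{H} + R\mathcal{H})$.

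\medskip
\emph{The $F_i$ generate $\mathcal{H}$.} A form of weight $k$ differs from a $\mathbb{C}$-linear combination of the $F_i$ by an element of $Q\mathcal{H}(k-4,V) + R\mathcal{H}(k-6,V)$. The weights are bounded below by Theorem \ref{embed}, so the claim follows by induction on $k$.

\medskip
\emph{The $F_i$ are independent over $\mathcal{M}$.} Suppose that $\sum g_iF_i = 0$ is a nontrivial finite relation. We may take the $g_i \in \mathbb{C}[Q,R]$ to be homogeneous. After dividing by a power of $Q$, we may also assume that the set $J$ of indices with $Q \nmid g_i$ is nonempty. For $i \in J$ we have $g_i \equiv a_iR^{n_i} \pmod{Q}$ with a nonzero scalar $a_i$, so that
\[
\sum_{i \in J} a_iR^{n_i}F_i \in Q\mathcal{H}.
\]
Let $n$ be the least of the $n_i$. Lemma \ref{cancel}, applied $n$ times, allows us to cancel $R^n$. It follows that
\[
\sum_{i \in J,\ n_i = n} a_iF_i \in Q\mathcal{H} + R\mathcal{H},
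\]
contrary to the choice of the $F_i$.

\medskip
\emph{There are exactly $p$ of them.} We now know that $\mathcal{H}$ is free on the $F_i$. The two maps of Theorem \ref{embed} remain injective after tensoring with the field of fractions of $\mathcal{M}$, and comparing dimensions gives $p \leq |I| \leq p$. Theorem 1 is proved. \hfill $\Box$

\bigskip
We close by noting that the same proof covers the other cusp conditions treated in \cite{LWZ}. Fix real numbers $\lambda_j \equiv m_j \pmod{1}$, and let $\mathcal{H}'$ be the module defined by writing $\lambda_j$ for $m_j$ in (\ref{qexp}). If $r = \max_j |\lambda_j - m_j|$, multiplication by $\Delta^r$ embeds each of $\mathcal{H}$ and $\mathcal{H}'$ in the other, so Theorem \ref{embed} holds for $\mathcal{H}'$. So does Lemma \ref{cancel}, since division by $Q$ preserves the leading exponent of a $q$-series. The argument above used only these two results, and so $\mathcal{H}'$ too is free of rank $p$.

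\end{document}
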